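\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=1.17in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tauB}{\tau_{\mathrm b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Min}{Min}

\title{One map computes the test module: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a Cartier algebra act on an ideal of a reduced $F$-finite ring. Ajit
proved that its test module is both the test module and the image of one
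homogeneous element, settling a conjecture of Schwede and Smith. We give a
short elementary proof. Over a domain, we show that any map whose test module
is maximal already computes the test module of the algebra. The argument uses
no divisors, normalization or regular locus. The same lemmas show that one
boundary computes the big test ideal of a normal $F$-finite scheme with an
ample line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The big test ideal $\tauB(X)$, which grew out of the work of Hochster and
Huneke \cite{HH90}, is defined on every normal $F$-finite scheme $X$. It is
best understood for pairs $(X,\Delta)$ with $K_X+\Delta$ $\Q$-Cartier, so one
would like to have $\tauB(X)=\tauB(X,\Delta)$ for such a pair. The
corresponding statement for multiplier ideals is due to de Fernex and Hacon
\cite{dFH09}. For affine $X$, Schwede wrote $\tauB(X)$ as a finite sum of test
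ideals of such pairs \cite[Corollary~5.4]{Sch11}, and Schwede and Smith asked
whether one pair suffices \cite[Question~7.3]{SS10}.

Since a $p^{-e}$-linear map determines a boundary, the question has a version
for Cartier algebras, which makes sense without normality
\cite[Chapter~5, Conjecture~8.33]{SS26}. Ajit recently proved it in the
following strong form. Our purpose is to give a simpler proof. The definitions
are recalled in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem~1.1]{Aji26}}]\label{thm:main}
Suppose that a Cartier algebra $\cB$ over a reduced $F$-finite ring $R$ of
characteristic $p>0$ acts on an ideal $I\subseteq R$. For some $s>0$, there is
an element $\psi\in\cB_s$ with
\[
 \tau(I,\cB)=\tau\bigl(I,R\langle\psi\rangle\bigr)
 =\psi(F_*^sI)=\psi\bigl(F_*^s\tau(I,\cB)\bigr).
\]
\end{theorem}

Once test modules are defined, our proof needs only linear algebra over a
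field and elementary facts about Noetherian rings. It does not assume the
finite sum formula, or even that test modules exist. It also leads quickly to
the statements about boundaries.

\begin{corollary}[{cf.~\cite[Corollary~1.3 and Theorem~1.4]{Aji26}}]
\label{cor:boundary}
Let $X$ be a normal integral $F$-finite scheme.
\begin{enumerate}
\item[(a)] If $X$ is affine, there is a boundary $\Delta$ with
$\tauB(X,\Delta)=\tauB(X)$ and $(p^s-1)(K_X+\Delta)\sim0$ for some $s>0$.
\item[(b)] If $\dim X>0$ and $H$ is an ample Cartier divisor on $X$, there is
a boundary $\Delta$ with $\tauB(X,\Delta)=\tauB(X)$ and
$(p^s-1)(K_X+\Delta)\sim aH$ for some $s,a>0$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:background} contains definitions and two standard lemmas,
with proofs. Section~\ref{sec:domains} contains the new argument, and
Section~\ref{sec:reduced} completes the proof of Theorem~\ref{thm:main}.
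Corollary~\ref{cor:boundary} is deduced in Section~\ref{sec:boundaries}.

\subsection{Idea of the proof}

The only earlier proof that we know is Ajit's. It begins on a normal domain,
where a dual basis is used to build a map taking generators of the test ideal
as values. A convexity property of $F$-pure boundaries
\cite[Lemma~4.9]{SS10} then places those values in the test ideal of one map.
A Veronese argument removes a restriction on degrees. The general case is
reached by passing to a normalization and descending the map found there.

We replace these steps by a maximality argument. Let $R$ be a domain, and
write $\tau(\theta)$ for the test module of a nonzero map $\theta$. Choose
$\theta$ in $\cB$, of positive degree, with $T=\tau(\theta)$ maximal. We must
show that every $\gamma\in\cB_e$ preserves $T$, and we may assume
$e\geq\deg\theta$. Outside a trivial case, $\theta$ kills some $0\neq w\in T$.
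For suitable $x\in R$ and $n\gg0$, consider
\[
 \psi=\gamma\theta^n+\theta^n\gamma x .
\]
The two summands automatically have the same degree. On elements $z^{p^e}w$
the first one vanishes, and the second takes the value $\theta^n(cz)$, where
$c\neq0$ is independent of $n$. The map $z\mapsto\theta^n(cz)$ is so small a
perturbation of $\theta^n$ that its test module is still $T$. Hence
$\tau(\psi)\supseteq T$, and maximality forces $\psi$ to preserve $T$. The
choice of $x$ makes the second summand preserve $T$. So the first does too,
and then so does $\gamma$, because $\theta^n(T)=T$.

This works for any ideal in any domain. The reduced case follows by adding one
map for each minimal prime.

\subsection{Conventions}

Commutative rings and schemes are Noetherian and $F$-finite of characteristic
$p>0$. By a boundary we mean an effective $\Q$-divisor. We regard an
$R$-linear map $F_*^eI\to I$ as a \emph{$p^{-e}$-linear map}, that is, an
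additive map $\phi\colon I\to I$ with $\phi(a^{p^e}z)=a\phi(z)$. Accordingly
we write $\phi(N)$ for $\phi(F_*^eN)$. Products of maps are composites, and
ring elements act by multiplication. Thus $(\phi x)(z)=\phi(xz)$.

\subsection*{Acknowledgments}

Theorem~\ref{thm:main} is Ajit's, as is Corollary~\ref{cor:boundary} for
affine schemes and for schemes quasi-projective over an $F$-finite local ring.
Two ideas below also come from his proof. One is that imperfection of the
fraction field leaves room for several maps inside one sum
\cite[Proposition~3.6]{Aji26}. The other is to control the image by
multiplying a high iterate by an element of the test module
\cite[Section~4]{Aji26}. Improving a map by composing it with others goes back
to \cite[Theorem~4.3]{SS10}. Evaluation on $z^{p^e}w$ is a form of the
restriction along Frobenius in \cite[Remark~3.7]{Sch11}. Our contribution is
Proposition~\ref{prop:maximal} and the shortcuts that it allows.

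\section{Background}\label{sec:background}

The results of this section are known; see \cite{Bli13,Sch11}. We include the
proofs so that the argument is complete.

\subsection{Cartier algebras and test modules}

Let $R$ be reduced. A \emph{Cartier algebra} over $R$ is a graded ring
$\cB=\bigoplus_{e\geq0}\cB_e$ with $\cB_0=R$ and $a\phi=\phi a^{p^e}$ for
$a\in R$ and $\phi\in\cB_e$. Put $\cB_+=\bigoplus_{e>0}\cB_e$. An action on an
ideal $I$ is a left $\cB$-module structure extending its $R$-module structure.
We do not assume that the action is faithful or that it extends to $R$.

Each $\phi\in\cB_e$ acts by a $p^{-e}$-linear map, so $\phi(N)$ is an ideal
for every ideal $N\subseteq I$. Call $N$ \emph{$\phi$-stable} if
$\phi(N)\subseteq N$. The $\phi$-stable ideals are exactly the submodules for
the subalgebra $R\langle\phi\rangle$ generated by $R$ and $\phi$.

The test module $\tau(I,\cB)$ is the least $\cB$-submodule $N\subseteq I$ such
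that, for every associated prime $Q$ of $I$, a power of $\cB_+$ kills the
cokernel of $H^0_Q(N)_Q\to H^0_Q(I_Q)$
\cite[Chapter~5, Definition~8.17]{SS26}, \cite{BS19}. As $R$ is reduced, such
a prime is minimal, $I_Q=R_Q$ is a field, and the cokernel is $I_Q/N_Q$. A
nonzero $p^{-e}$-linear map on a field is surjective, so a power of $\cB_+$
kills $I_Q$ only if $\cB_+$ does. Therefore $\tau(I,\cB)$ is the least
$\cB$-submodule $N\subseteq I$ satisfying
\begin{equation}\label{eq:definition}
 N_Q\neq0\quad\text{for every $Q$ in}\quad
 \Sigma(\cB)=\{Q\in\Min R:\cB_+I_Q\neq0\}.
\end{equation}
This is the form used in \cite[Section~2.4]{Aji26}; compare
\cite[Definition~3.1]{Bli13}.

\subsection{The test module of one map}\label{sec:one-map}

Let $I$ be an ideal of a domain $A$. Let $\theta\colon I\to I$ be a nonzero
$p^{-r}$-linear map with $r>0$, and put $q=p^r$. The identity
$\theta(z^qy)=z\theta(y)$ shows that $\theta$ is nonzero on every nonzero
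ideal contained in $I$.

The first lemma says that the test module of $\theta$ exists. It is a special
case of Blickle's existence theorem \cite[Section~3]{Bli13}, and the proof is
a variant of the construction of test elements in \cite[Section~6]{HH90}.

\begin{lemma}\label{lem:existence}
There is a least nonzero $\theta$-stable ideal $\tau(\theta)\subseteq I$.
\end{lemma}

\begin{proof}
Extend $\theta$ to $K=\Frac A$ by localization. The $K$-linear map
$F_*^rK\to\Hom_K(F_*^rK,K)$, $u\mapsto\theta u$, is injective, hence bijective
by dimension. Choose a basis $v_j\in A$ of $F_*^rK$. Its coordinate functions
have the form $\theta u_j$ with $u_j\in K$, so
\[
 z=\sum_j\theta(u_jz)^qv_j\qquad(z\in K).
\]
Choose $0\neq b=\theta(y)\in\theta(I)$ with $bu_j\in A$ for all $j$.

Let $N\subseteq I$ be a nonzero $\theta$-stable ideal. For $z\in N$, the
formula applied to $bz$ gives $bz\in N^q\subseteq N^2$. Thus
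$bN\subseteq N\cdot N$, and the determinant trick
\cite[Theorem~2.1]{Mat86} gives $b^k\in N$ for some $k$. If $k\geq4$, then
$q(k-2)\geq k$, so $b^{k-1}=\theta(b^{q(k-2)}y)\in N$. It follows that
$b^3\in N$. Hence the intersection of all such $N$ is nonzero.
\end{proof}

\begin{lemma}\label{lem:iterate}
Put $T=\tau(\theta)$. Then $\theta(T)=T$, and for each $0\neq d\in A$ we have
$\theta^n(dT)=T$ for all $n\gg0$. Moreover, $\tau(\theta^n)=T$ for all
$n\geq1$.
\end{lemma}

\begin{proof}
The ideal $\theta(T)\subseteq T$ is nonzero and $\theta$-stable, so it equals
$T$. Hence $dT=\theta(d^qT)\subseteq\theta(dT)$, and the ideals
$\theta^n(dT)\subseteq T$ form an ascending chain. Its eventual value is
nonzero and $\theta$-stable, so it is $T$. Finally, if $L\subseteq I$ is a
$\theta^n$-stable ideal and $0\neq d\in L$, then
$T=\theta^{nk}(dT)\subseteq L$ for $k\gg0$.
\end{proof}

\section{Domains}\label{sec:domains}

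We keep the domain $A$ and the ideal $I$ of Section~\ref{sec:one-map}.

\subsection{Perturbing a map}

The next lemma is a version, for maps, of the familiar fact that a small
enough increase of the boundary leaves the test ideal unchanged; compare
\cite{BSTZ10}.

\begin{lemma}\label{lem:perturb}
Let $\theta$ be as in Section~\ref{sec:one-map} and put $T=\tau(\theta)$.
Suppose that $0\neq c\in A$ and $n\geq1$ satisfy $\theta^n(c^2T)=T$. Then
every nonzero ideal $N\subseteq I$ with $\theta^n(cN)\subseteq N$ contains
$T$.
\end{lemma}

\begin{proof}
Put $L=\{z\in I:cz\in N\}$, an ideal containing $N$. For $z\in L$ we have
$c^{q^n}z\in cN$, because $q^n\geq2$. So
\[
 c\,\theta^n(z)=\theta^n(c^{q^n}z)\in\theta^n(cN)\subseteq N.
\]
Thus $L$ is $\theta^n$-stable, and $T\subseteq L$ by Lemma~\ref{lem:iterate}.
This says that $cT\subseteq N$. Hence
$T=\theta^n(c^2T)\subseteq\theta^n(cN)\subseteq N$.
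\end{proof}

\subsection{A maximal test module}

Let a Cartier algebra $\cB$ over $A$ act on $I$, with $\cB_+I\neq0$. Consider
the ideals $\tau(\theta)$, where $\theta$ runs over the homogeneous elements
of $\cB_+$ that are nonzero on $I$. Since $A$ is Noetherian, this family has a
maximal member.

\begin{proposition}\label{prop:maximal}
If $T=\tau(\theta)$ is maximal in this family, then $T$ is a $\cB$-submodule
of $I$.
\end{proposition}

\begin{proof}
Suppose first that $\theta$ is injective on $T$, and take $0\neq d\in T$.
Lemma~\ref{lem:iterate} gives $\theta^n(dT)=\theta^n(T)$ for large $n$, so
$dT=T$. Then $d\in dT$, whence $1\in T$ and $T=I$.

We may therefore fix $0\neq w\in T$ with $\theta(w)=0$. Given
$\gamma\in\cB_e$, we show that $\gamma(T)\subseteq T$. Since
$\gamma(T)=\gamma\theta(T)$, we may replace $\gamma$ by $\gamma\theta$ and
assume $e\geq\deg\theta$. We may also assume that $\gamma(y)\neq0$ for some
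$y\in I$. Put $x=w^{2p^e-1}y$. Then
\begin{equation}\label{eq:x}
 \gamma(xI)\subseteq wI\subseteq T
 \qquad\text{and}\qquad
 c:=\gamma(xw)=w^2\gamma(y)\neq0 .
\end{equation}
By Lemma~\ref{lem:iterate}, choose $n\geq1$ with $\theta^n(c^2T)=T$. Set
\[
 \psi=\gamma\theta^n+\theta^n\gamma x\in\cB_{e+n\deg\theta}.
\]
For $z\in A$ we have $\theta(z^{p^e}w)=0$, because $e\geq\deg\theta$ and
$\theta(w)=0$. Also $\gamma(xz^{p^e}w)=cz$. Therefore
\begin{equation}\label{eq:key}
 \psi(z^{p^e}w)=\theta^n(cz)\qquad(z\in A).
\end{equation}
In particular $\psi$ is nonzero on $I$. Put $N=\tau(\psi)$. If $z\in N$, then
$z^{p^e}w\in N$, so \eqref{eq:key} gives $\theta^n(cN)\subseteq N$. By
Lemma~\ref{lem:perturb}, $T\subseteq N$. By maximality, $T=N$.

Thus $\psi$ preserves $T$. So does $\theta^n\gamma x$, by \eqref{eq:x}, and
hence so does their difference $\gamma\theta^n$. We conclude that
$\gamma(T)=\gamma\theta^n(T)\subseteq T$.
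\end{proof}

\section{Reduced rings}\label{sec:reduced}

Let $R$, $\cB$ and $I$ be as in Theorem~\ref{thm:main}.

\subsection{Separating the minimal primes}

For a minimal prime $Q$ of $R$, put
\[
 I[Q]=\{z\in I:Qz=0\}.
\]
This is a $\cB$-submodule, since $a\phi(z)=\phi(a^{p^e}z)=0$ for $a\in Q$,
$\phi\in\cB_e$ and $z\in I[Q]$. As $R$ is reduced, $I[Q]\cap Q=0$. So $I[Q]$
embeds in $I_Q$, and it is identified with an ideal of the domain $R/Q$, on
which the Cartier algebra $\cB/\cB Q$ acts. If $P\neq Q$ is another minimal
prime, then $I[P]\subseteq Q$, and hence
\begin{equation}\label{eq:orthogonal}
 I[P]\cdot I[Q]=0 .
\end{equation}

Choose $g\notin Q$ lying in all other minimal primes. Then $gQ=0$, so
$gN\subseteq N\cap I[Q]$ for every ideal $N\subseteq I$. It follows that
$N_Q\neq0$ if and only if $N\cap I[Q]\neq0$. Taking $N=I$, it also follows
that a homogeneous element of $\cB$ is nonzero on $I_Q$ if and only if it is
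nonzero on $I[Q]$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Put $\Sigma=\Sigma(\cB)$. If $\Sigma$ is empty, both test modules are zero for
$\psi=0\in\cB_1$, and we are done. Otherwise, apply
Proposition~\ref{prop:maximal} to $I[Q]$ for each $Q\in\Sigma$. We obtain a
homogeneous $\theta_Q\in\cB_+$, nonzero on $I[Q]$, such that the least nonzero
$\theta_Q$-stable ideal $T_Q\subseteq I[Q]$ is a $\cB$-submodule.

Pick $0\neq c_Q\in T_Q$. Let $s$ be a common multiple of the degrees of the
$\theta_Q$, and put $n_Q=s/\deg\theta_Q$. By Lemma~\ref{lem:iterate}, we can
take $s$ so large that $\theta_Q^{n_Q}(c_Q^2T_Q)=T_Q$ for all $Q\in\Sigma$.
Define
\[
 \psi=\sum_{Q\in\Sigma}\theta_Q^{n_Q}c_Q\in\cB_s,
 \qquad
 J=\sum_{Q\in\Sigma}T_Q .
\]

Since $c_QI\subseteq T_Q$, we have $\psi(I)\subseteq J$. By
\eqref{eq:orthogonal}, $\psi$ acts on $I[Q]$ as $\theta_Q^{n_Q}c_Q$. So
$\psi(T_Q)\supseteq\psi(c_QT_Q)=T_Q$, and therefore
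\[
 \psi(I)=\psi(J)=J .
\]
In particular $\psi$ is nonzero on $I[Q]$ for every $Q\in\Sigma$, so
$\Sigma(R\langle\psi\rangle)=\Sigma$.

The ideal $J$ is a $\cB$-submodule satisfying \eqref{eq:definition}. Let
$N\subseteq I$ be any $\psi$-stable ideal satisfying \eqref{eq:definition}.
For $Q\in\Sigma$, the ideal $N\cap I[Q]$ is nonzero and stable under
$\theta_Q^{n_Q}c_Q$, so it contains $T_Q$ by Lemma~\ref{lem:perturb}. Hence
$J\subseteq N$. As every $\cB$-submodule is $\psi$-stable, this proves that
$J=\tau(I,R\langle\psi\rangle)=\tau(I,\cB)$.
\end{proof}

\section{Boundaries}\label{sec:boundaries}

For a normal domain $A$, put $\cC_e(A)=\Hom_A(F_*^eA,A)$. The big test ideal
$\tauB(A)$ is the test module of the Cartier algebra $\bigoplus_e\cC_e(A)$
acting on $A$. It is nonzero, because $\cC_1(A)\neq0$.

We use the standard correspondence between maps and divisors. Let $X$ be
normal and integral, with $K_X$ chosen from the dualizing complex of
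\cite{BBST26}. Let $D$ be a Cartier divisor and $e>0$. A nonzero map
$\phi\colon F_*^e\cO_X(-D)\to\cO_X$ determines a boundary $\Delta_\phi$ with
\[
 (p^e-1)(K_X+\Delta_\phi)\sim D .
\]
On an affine open set $\Spec A$ where $\cO_X(D)$ is trivialized, $\phi$
becomes an element of $\cC_e(A)$, and $\tauB(A,\Delta_\phi)=\tau(\phi)$. See
\cite[Theorem~3.11 and Remark~9.5]{Sch09} and
\cite[Remark~4.3 and Corollary~4.8]{Sch11}.

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
For (a), write $X=\Spec A$, apply Theorem~\ref{thm:main} to the algebra
$\bigoplus_e\cC_e(A)$, and take $\Delta=\Delta_\psi$.

For (b), replace $H$ by a multiple so that $X$ is covered by nonempty affine
open sets $U_i=\Spec A_i$, $1\leq i\leq m$, where $U_i$ is the nonvanishing
locus of a section $f_i$ of $\cO_X(H)$. Say that a map
$F_*^e\cO_X(-aH)\to\cO_X$ has \emph{type} $(e,a)$. After trivializing by
$f_i$, it restricts to an element of $\cC_e(A_i)$. Conversely, every element
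of $\cC_e(A_i)$ extends to a map of type $(e,a)$ for all $a\gg0$. This is the
extension of sections of a coherent sheaf \cite[Lemma~II.5.14]{Har77}, applied
to $\mathcal{H}om(F_*^e\cO_X,\cO_X)$ with $\cO_X$ acting on the source. Maps
of types $(e,a)$ and $(e',a')$ compose, after twisting, to a map of type
$(e+e',p^{e'}a+a')$, compatibly with these restrictions.

Put $T_i=\tauB(A_i)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:iterate} give
nonzero maps $\theta_1,\ldots,\theta_m$, of one type with positive entries,
such that $\tau(\theta_i|_{U_i})=T_i$.

The function field $K$ is imperfect, since a uniformizer at a point of
codimension one is not a $p$th power. Choose $e>0$ with $[K:K^{p^e}]\geq m$.
Extending from $U_1$, we find maps $\beta_1,\ldots,\beta_m$ of one type
$(e,b)$, with $b>0$, that are $K$-linearly independent at the generic point.
Clearing denominators, we find $w_i\in A_i$ such that, on $U_i$,
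\[
 c_i:=\beta_i(w_i)\neq0
 \qquad\text{and}\qquad
 \beta_j(w_i)=0\quad(j\neq i).
\]
Choose $n\geq1$ with $\theta_i^n(c_i^2T_i)=T_i$ on $U_i$ for all $i$, and put
$\psi=\sum_j\theta_j^n\beta_j$. All summands have the same type $(s,a)$, with
$s,a>0$. On $U_i$ we have
\[
 \psi(z^{p^e}w_i)=\theta_i^n(c_iz)\qquad(z\in A_i).
\]
As in Proposition~\ref{prop:maximal}, it follows that $\psi\neq0$, and
Lemma~\ref{lem:perturb} gives $T_i\subseteq\tau(\psi|_{U_i})$. Equality holds
because $T_i$ is stable under all of $\cC_s(A_i)$. So $\Delta=\Delta_\psi$ has
the required properties.
\end{proof}

\begin{thebibliography}{BBST26}

\bibitem[Aji26]{Aji26}
R.~Ajit, \emph{Test ideals can be computed by boundaries}, with an appendix
joint with D.~Apsley, arXiv:2610.38163 (2026).

\bibitem[BBST26]{BBST26}
B.~Bhatt, M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-finite schemes have
a dualizing complex}, arXiv:2604.20005 (2026).

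\bibitem[Bli13]{Bli13}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps},
J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BS19]{BS19}
M.~Blickle and A.~St\"abler, \emph{Functorial test modules},
J. Pure Appl. Algebra \textbf{223} (2019), 1766--1800.

\bibitem[BSTZ10]{BSTZ10}
M.~Blickle, K.~Schwede, S.~Takagi and W.~Zhang, \emph{Discreteness and
rationality of $F$-jumping numbers on singular varieties}, Math. Ann.
\textbf{347} (2010), 917--949.

\bibitem[dFH09]{dFH09}
T.~de Fernex and C.~D. Hacon, \emph{Singularities on normal varieties},
Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52,
Springer, 1977.

\bibitem[HH90]{HH90}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

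\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press,
1986.

\bibitem[Sch09]{Sch09}
K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009),
907--950.

\bibitem[Sch11]{Sch11}
K.~Schwede, \emph{Test ideals in non-$\Q$-Gorenstein rings},
Trans. Amer. Math. Soc. \textbf{363} (2011), 5925--5941.

\bibitem[SS10]{SS10}
K.~Schwede and K.~E. Smith, \emph{Globally $F$-regular and log Fano
varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[SS26]{SS26}
K.~Schwede and K.~E. Smith, \emph{Singularities defined by the Frobenius map},
book draft; numbering as cited in \cite{Aji26}.

\end{thebibliography}

\end{document}
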